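\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cc}{\mathbf c}
\newcommand{\FF}{\mathbf F}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks[1]

\begin{document}

\title[Hardy-type eigenfunctions on arbitrary trees]{Hardy-type eigenfunctions of Jacobi operators on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rano characterized by a Hardy-type estimate the Poisson transforms of $L^r$ functions, $1<r<\infty$, at eigenvalues inside the spectrum of the Laplacian of a homogeneous tree. We extend this theorem to Jacobi operators on arbitrary locally finite trees, under a non-degeneracy condition on the Green function, and we settle the endpoints $r=1,\infty$. The result covers periodic operators, and it holds almost surely throughout the absolutely continuous phase of the Anderson model with bounded potential. On homogeneous trees we find the norm of the Poisson transform up to an absolute factor. We also determine how singular the boundary measure can be when $r=1$; the answer depends on the arithmetic of the spectral parameter.
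\end{abstract}

\maketitle

\section{Introduction}

The Hardy spaces of the unit disc are the model for many theorems in which a size condition singles out, among all eigenfunctions of a Laplacian, the Poisson integrals of $L^r$ functions. On trees, the Poisson representation of harmonic functions goes back to Cartier \cite{C}, and the corresponding Hardy spaces were studied without any homogeneity by Kor\'anyi, Picardello and Taibleson \cite{KPT}. Much less is available for eigenvalues inside the $\ell^2$-spectrum. There the Poisson kernel is not positive, and normalized Poisson integrals oscillate instead of converging at the boundary.

Suppose for the moment that $\X$ is a homogeneous tree of degree $q+1\geq3$, with Laplacian $\mathcal L$, boundary $\Omega$ and uniform probability measure $\nu$ on $\Omega$ (see Section \ref{prelim} for the notation). Put $\tau=2\pi/\log q$ and
$$\gamma(z)=1-\frac{q^{1/2+iz}+q^{1/2-iz}}{q+1},\qquad \cc(z)=\frac{q-q^{-2iz}}{(q+1)(1-q^{-2iz})}.$$
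The Poisson transform and the Hardy-type norms are
\begin{align*}
\PP_zF(x)&=\int_\Omega q^{(1/2+iz)(2|x\wedge\omega|-|x|)}F(\omega)\,d\nu(\omega),\\
\|u\|_{z,r}&=\sup_{n\geq0}\,q^{(1/2+\Im z)n}\,\|\omega\mapsto u(\omega_n)\|_{L^r(\nu)}.
\end{align*}
Mantero and Zappa \cite{MZ} represented the $\gamma(z)$-eigenfunctions of $\mathcal L$ as Poisson transforms of martingales. Rano identified those which come from $L^r$ functions. For eigenvalues inside the spectrum his result is the following.

\begin{Theorem}[{\cite[Theorem 1.3]{R}}]\label{rano}
Let $z\in\mathbb R\setminus(\tau/2)\mathbb Z$ and $1<r<\infty$. A solution of $\mathcal Lu=\gamma(z)u$ has $\|u\|_{z,r}<\infty$ exactly when $u=\PP_zF$ with $F\in L^r(\nu)$. In that case $\|u\|_{z,r}$ is comparable to $|\cc(z)|\,\|F\|_r$, with constants independent of $z$.
\end{Theorem}

The proof in \cite{R} uses the isometry group and explicit formulas for spherical functions. It leaves the constants unspecified and does not treat $r=1,\infty$. We shall remove the homogeneity, make the constants explicit, and describe both endpoints.

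Let $\X$ now be any infinite locally finite tree with root $o$, and consider a Jacobi operator
$$Hu(x)=b(x)u(x)-\sum_{y\sim x}a(x,y)u(y),\qquad b(x)\in\mathbb R,\quad a(x,y)=a(y,x)>0.$$
For $x\neq o$, let $x^-$ be the parent of $x$ and write $a(x)=a(x^-,x)$.

\begin{Definition}
Let $E\in\mathbb R$. A function $g$ with $(H-E)g=\delta_o$ is a \emph{radiating Green function} at $E$ if the numbers
$$J(o)=\Im g(o),\qquad J(x)=a(x)\,\Im\big(\overline{g(x^-)}g(x)\big)\quad(x\neq o)$$
are all positive or all negative.
\end{Definition}

The basic example is $(H-E-i0)^{-1}\delta_o$ at an energy which is absolutely continuous for every forward subtree; see Section \ref{examples}. Such a $g$ determines a probability measure $\nu$ on $\Omega$, which gives the sector $\Omega(x)$ the mass $J(x)/J(o)$. It also determines a Poisson transform $\PP$, which maps the martingales on $(\Omega,\nu)$ bijectively onto the solutions of $Hu=Eu$. Both constructions are due to Anantharaman and Sabri \cite{AS1}. We set
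$$\cc=\frac{i\,\overline{g(o)}}{2\,\Im g(o)},\qquad \|u\|_{\HH^r_g}=\sup_{n\geq0}\Big\|\omega\mapsto\frac{g(o)}{g(\omega_n)}\,u(\omega_n)\Big\|_{L^r(\nu)},$$
and let $\HH^r_g$ be the space of functions for which this norm is finite. In the setting of Theorem \ref{rano} these are $\cc(z)$ and $\|u\|_{z,r}$.

The phase of $g$ enters through
$$\Theta_n(\omega)=\frac{\overline{g(\omega_n)}}{g(\omega_n)},\qquad s(x)=\Big|\sin\arg\frac{g(x)}{g(x^-)}\Big|>0.$$
The \emph{conjugate} of a martingale $\FF=\{F_n\}$ is the martingale $\wt\FF$ given by
\begin{equation}\label{conj}
\wt F_n=F_0+\sum_{l=1}^n\Theta_{l-1}\,(F_l-F_{l-1}).
\end{equation}
Finally, put $\kappa_1=\sup_{x\neq o}s(x)^{-1}$ and, for $1<r\leq\infty$,
$$\kappa_r=\sup_{x\in\X}\ \limsup_{M\to\infty}\Big(\frac1M\sum_{m=1}^M\frac1{\nu(\Omega(x))}\int_{\Omega(x)}s(\omega_m)^{-r'}d\nu(\omega)\Big)^{1/r'}.$$
Note that $\kappa_r$ is non-increasing in $r$. We write $r^*=\max\{r,r'\}$.

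\begin{Theorem}\label{main}
Let $H$ be a Jacobi operator on a locally finite tree, and let $g$ be a radiating Green function at $E$.
\begin{enumerate}
\item[(i)] If $1<r<\infty$, then $\|\PP F\|_{\HH^r_g}\leq r^*|\cc|\,\|F\|_r$ for all $F\in L^r(\nu)$.
\item[(ii)] Let $1<r<\infty$ and $\kappa_r<\infty$. A solution of $Hu=Eu$ belongs to $\HH^r_g$ if and only if $u=\PP F$ with $F\in L^r(\nu)$, and
$$\kappa_r^{-1}|\cc|\,\|F\|_r\leq\|\PP F\|_{\HH^r_g}\leq r^*|\cc|\,\|F\|_r.$$
\item[(iii)] Let $r\in\{1,\infty\}$ and $\kappa_r<\infty$. Then $\PP\FF\in\HH^r_g$ if and only if both $\FF$ and $\wt\FF$ come from complex measures (for $r=1$), or from bounded functions (for $r=\infty$).
\end{enumerate}
\end{Theorem}

No bound on the degrees or on the coefficients is assumed. The hypothesis $\kappa_r<\infty$ cannot simply be omitted (Remark \ref{needed}). It is automatic for periodic operators (Corollary \ref{periodic}). It is also automatic for the Anderson model, where we can moreover replace $\kappa_r^{-1}$ by $1$. Below, $\Gamma(x)$ is the boundary value at $E+i0$ of the diagonal Green function of the subtree of descendants of $x$.

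\begin{Theorem}\label{anderson}
Let $\X$ be homogeneous of degree $q+1\geq3$, let $a\equiv1$, and let the $b(x)$ be independent, identically distributed, bounded random variables. Fix $E\in\mathbb R$ such that, almost surely, $\Gamma(x)$ exists, is finite and has positive imaginary part for $x\neq o$. Let $g=(H-E-i0)^{-1}\delta_o$. Then, almost surely, $\kappa_r<\infty$ for all $1<r\leq\infty$. Moreover, almost surely, for all $1<r<\infty$, the transform $\PP$ maps $L^r(\nu)$ onto the space of solutions of $Hu=Eu$ in $\HH^r_g$, and
$$|\cc|\,\|F\|_r\leq\|\PP F\|_{\HH^r_g}\leq r^*|\cc|\,\|F\|_r.$$
\end{Theorem}

Neither weak disorder nor regularity of the distribution is required. The energies allowed here form an essential support of the absolutely continuous spectrum. This spectrum is non-empty at weak disorder by Klein's theorem \cite{Kl}; see also \cite{JL}.

We next return to the Laplacian of a homogeneous tree. For $z\in\mathbb R\setminus(\tau/2)\mathbb Z$, let $N\in\{2,3,\dots,\infty\}$ be the order of $q^{2iz}$ in the circle group. Put $\beta_N=\cos(\pi/2N)$ if $N$ is odd, and $\beta_N=1$ if $N$ is even or infinite. Thus $\beta_N\geq\sqrt3/2$.

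\begin{Theorem}\label{constants}
Let $\Im z\leq0$, $z\notin(\tau/2)\mathbb Z$ and $1<r<\infty$. A solution of $\mathcal Lu=\gamma(z)u$ has $\|u\|_{z,r}<\infty$ if and only if $u=\PP_zF$ with $F\in L^r(\nu)$, and
$$|\cc(z)|\,\|F\|_r\leq\|\PP_zF\|_{z,r}\leq r^*|\cc(z)|\,\|F\|_r.$$
If $z$ is real, the constant $r^*$ cannot be replaced by any number smaller than $\beta_N(r^*-1)$.
\end{Theorem}

For $-1/2\leq\Im z<0$ the characterization is contained in \cite[Theorem 1.2]{R}. What is new there is an estimate that is uniform up to the real axis and independent of $q$. For the last theorem, give $\Omega$ the metric $q^{-|\omega\wedge\omega'|}$, in which it has Hausdorff dimension $1$.

\begin{Theorem}\label{endpoint}
Let $z\in\mathbb R\setminus(\tau/2)\mathbb Z$.
\begin{enumerate}
\item[(i)] For $r=1$ and for $r=\infty$ there is $F\in L^r(\nu)$ with $\|\PP_zF\|_{z,r}=\infty$.
\item[(ii)] If $\mathcal Lu=\gamma(z)u$ and $\|u\|_{z,1}<\infty$, then $u=\PP_z\mu$ for a complex measure $\mu$, and $|\mu|$ vanishes on all Borel sets of Hausdorff dimension less than $1-1/N$.
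\item[(iii)] There is a probability measure $\mu$, singular with respect to $\nu$, with $\|\PP_z\mu\|_{z,1}<\infty$. If $N<\infty$, it can be chosen with support of dimension exactly $1-1/N$.
\end{enumerate}
\end{Theorem}

Theorem \ref{rano} belongs to a line of work on symmetric spaces. It begins with a conjecture of Strichartz \cite{S} for $r=2$, which was proved by Ionescu \cite{I} and Kaizuka \cite{Ka}; the case $r\neq2$ was taken up by Boussejra and Sami \cite{BS}. For weak $L^p$ conditions on homogeneous trees see \cite{KR}. On non-homogeneous trees, Anantharaman and Sabri \cite{AS1} proved representation and Plancherel formulas, and Bux, Hilgert and Weich \cite{BHW} characterized moderate growth for a different Poisson kernel. We know of no earlier description of the image of $L^r$ inside the spectrum in that generality.

The use of martingale transforms comes from \cite{R}, where the multipliers $q^{2izl}$ arise from an explicit summation. Our starting point is that no explicit formula is needed. An eigenfunction has two boundary martingales, one for $g$ and one for $\overline g$, and on every tree they are related by the unimodular predictable transform \eqref{conj}. The estimate in Theorem \ref{endpoint}(ii) is in the spirit of Janson \cite{J} and of Ayoush, Stolyarov and Wojciechowski \cite{ASW}, who treat constraints that do not depend on the level. For finite $N$ it is close to the dimension theorem of \cite{ASW} applied to blocks of $N$ levels. We give a direct proof that also covers $N=\infty$.

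\noindent\textbf{Plan of the paper.} Section \ref{prelim} sets up the Poisson transform. Theorem \ref{main} is proved in Section \ref{general} and Theorem \ref{anderson} in Section \ref{random}. Section \ref{homog} contains the proofs of Theorems \ref{constants} and \ref{endpoint}.

\noindent\textbf{Generalities.} Functions and martingales are complex-valued. We write $r'$ for the exponent conjugate to $r$ and $\|\cdot\|_r$ for the norm of $L^r(\nu)$, and we put $1/\infty=0$.

\section{Preliminaries}\label{prelim}

\subsection{Trees and martingales}
Let $|x|$ be the distance from $o$ to $x$, and let $o=x_0,x_1,\dots,x_{|x|}=x$ be the geodesic between them. The boundary $\Omega$ is the compact space of geodesic rays $\omega=(\omega_0=o,\omega_1,\dots)$. The last common vertex of two geodesics from $o$ is denoted by $\wedge$, and $\Omega(x)=\{\omega:\omega_{|x|}=x\}$. A \emph{flow} is a function $\mu$ on $\X$ with $\mu(x)=\sum_{y^-=x}\mu(y)$ for every $x$. It is the same thing as a finitely additive measure giving the mass $\mu(x)$ to $\Omega(x)$.

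Let $\nu$ be a probability measure that charges every sector. Let $\mathcal E_n$ be the conditional expectation given $\omega_n$, and let $\langle\cdot\rangle_x$ be the mean over $\Omega(x)$. Flows correspond bijectively to martingales through
$$F_n(\omega)=\mu(\omega_n)/\nu(\Omega(\omega_n)).$$
We write $\Delta_l\FF=F_l-F_{l-1}$ for $l\geq1$, and $\|\FF\|_r=\sup_n\|F_n\|_r$. For $1<r\leq\infty$, one has $\|\FF\|_r<\infty$ if and only if $F_n=\mathcal E_nF$ for some $F\in L^r(\nu)$, and then $\|\FF\|_r=\|F\|_r$. Likewise $\|\FF\|_1<\infty$ if and only if $\mu$ is a complex measure.

We need Burkholder's inequality and its sharpness \cite{B1,B2}. For the form of the second statement see \cite[Chapter 4]{HNVW}.

\begin{Lemma}\label{burk}
Let $1<r<\infty$.
\begin{enumerate}
\item[(a)] If two complex martingales satisfy $|G_0|\leq|F_0|$ and $|\Delta_l\mathbf G|\leq|\Delta_l\FF|$ for $1\leq l\leq n$, then $\|G_n\|_r\leq(r^*-1)\|F_n\|_r$.
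\item[(b)] Let $C<r^*-1$, and let $\xi_1,\xi_2,\dots$ be independent uniform signs. There are $n$, constants $\epsilon_k\in\{\pm1\}$ and real functions $v_k$ on $\{\pm1\}^{k-1}$ such that $D_k=v_k(\xi_1,\dots,\xi_{k-1})\xi_k$ satisfy
$$\Big\|\sum_{k=1}^n\epsilon_kD_k\Big\|_r>C\,\Big\|\sum_{k=1}^nD_k\Big\|_r.$$
\end{enumerate}
\end{Lemma}

\subsection{The Poisson transform}
For any functions $u,v$ and any $E\in\mathbb C$,
\begin{equation}\label{green}
\sum_{y\sim x}a(x,y)\big(v(x)u(y)-v(y)u(x)\big)=u(x)\,(H-E)v(x)-v(x)\,(H-E)u(x).
\end{equation}
Suppose that $g$ vanishes nowhere and $(H-E)g=\delta_o$. Define
$$P(x,\omega)=g(x)\Big(\frac1{g(o)}+\sum_{j=1}^{|x\wedge\omega|}\frac1{a(x_j)g(x_{j-1})g(x_j)}\Big).$$
The Poisson transform of a flow $\mu$ is
\begin{equation}\label{poisson}
\PP\mu(x)=\int_\Omega P(x,\omega)\,d\mu(\omega)=g(x)\Big(\frac{\mu(o)}{g(o)}+\sum_{j=1}^{|x|}\frac{\mu(x_j)}{a(x_j)g(x_{j-1})g(x_j)}\Big).
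\end{equation}
We also write $\PP\FF$ or $\PP F$ for the transform of the associated martingale or function. The next lemma is essentially \cite[Theorem 3.3]{AS1}.

\begin{Lemma}\label{repr}
The map $\PP$ is a bijection from the flows onto the solutions of $Hu=Eu$. Its inverse is given by
\begin{equation}\label{wronskian}
\mu(o)=u(o),\qquad\mu(x)=a(x)\big(g(x^-)u(x)-g(x)u(x^-)\big)\quad(x\neq o).
\end{equation}
\end{Lemma}

\begin{proof}
Formula \eqref{wronskian} says that $u(x)/g(x)-u(x^-)/g(x^-)=\mu(x)/(a(x)g(x^-)g(x))$. Hence \eqref{wronskian} and the last expression in \eqref{poisson} are mutually inverse maps on the space of all functions on $\X$. By \eqref{green} with $v=g$,
$$\sum_{y^-=x}\mu(y)-\mu(x)=-g(x)\,(H-E)u(x)$$
for every $x$, including $x=o$. So $\mu$ is a flow exactly when $Hu=Eu$.
\end{proof}

A radiating Green function vanishes nowhere, because $J$ does not. Applying \eqref{green} with $u=g$ and $v=\overline g$ shows that $J$ is a flow. Thus $\nu(\Omega(x))=J(x)/J(o)$ does define a probability measure charging every sector.

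\subsection{Examples}\label{examples}
Let $H$ be bounded on $\ell^2(\X)$, and let $H_x$ be its restriction to the subtree formed by $x$ and its descendants. Suppose that
\begin{equation}\label{ac}
\Gamma(x)=\lim_{\varepsilon\downarrow0}\big\langle\delta_x,(H_x-E-i\varepsilon)^{-1}\delta_x\big\rangle\ \text{ exists in }\mathbb C\text{ and }\Im\Gamma(x)>0
\end{equation}
for all $x\neq o$. The Schur complement formula gives
\begin{equation}\label{riccati}
\Gamma(x)^{-1}=b(x)-E-\sum_{y^-=x}a(y)^2\Gamma(y).
\end{equation}
Define $\Gamma(o)$ by the same formula. Then $g=(H-E-i0)^{-1}\delta_o$ is given by $g(o)=\Gamma(o)$ and $g(x)=a(x)\Gamma(x)g(x^-)$. It is radiating, and for $x\neq o$
\begin{equation}\label{Js}
J(x)=a(x)^2|g(x^-)|^2\,\Im\Gamma(x)=|g(x)|^2\,\frac{\Im\Gamma(x)}{|\Gamma(x)|^2},\qquad s(x)=\frac{\Im\Gamma(x)}{|\Gamma(x)|}.
\end{equation}

The Laplacian $\mathcal L$ of the homogeneous tree has $b\equiv1$ and $a\equiv1/(q+1)$. Let $\Im z\leq0$, $E=\gamma(z)$ and $\zeta=q^{-1/2-iz}$. Then
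$$g(x)=\frac{q+1}{\zeta^{-1}-\zeta}\,\zeta^{|x|}$$
satisfies $(\mathcal L-E)g=\delta_o$. A telescoping sum gives $P(x,\omega)=\zeta^{|x|-2|x\wedge\omega|}$, so that $\PP=\PP_z$. If $z\in\mathbb R\setminus(\tau/2)\mathbb Z$, then $g$ is radiating, $\nu$ is uniform, $\cc=\cc(z)$, the norms $\|\cdot\|_{\HH^r_g}$ and $\|\cdot\|_{z,r}$ coincide, and
\begin{equation}\label{homphase}
\Theta_n=\Theta_0\,q^{2izn},\qquad\kappa_1=|\sin(z\log q)|^{-1}<\infty.
\end{equation}

\section{Characterization of \texorpdfstring{$\HH^r_g$}{Hardy-type}-eigenfunctions of \texorpdfstring{$H$}{H}}\label{general}

In this section $g$ is a radiating Green function at $E$, and $u=\PP\FF$ is an arbitrary solution of $Hu=Eu$. Put
$$h_n(\omega)=\frac{\overline{g(o)}}{\cc\,\overline{g(\omega_n)}}\,u(\omega_n)=-\frac{2iJ(o)}{\overline{g(\omega_n)}}\,u(\omega_n),$$
so that $\|u\|_{\HH^r_g}=|\cc|\sup_n\|h_n\|_r$. Everything rests on the following pair of identities.

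\begin{Proposition}\label{waves}
We have
\begin{equation}\label{twowaves}
h_n=F_n-\overline{\Theta}_n\wt F_n\quad(n\geq0),\qquad h_{n-1}=F_n-\overline{\Theta}_{n-1}\wt F_n\quad(n\geq1).
\end{equation}
Consequently, for $n\geq1$,
\begin{equation}\label{pointwise}
s(\omega_n)\max\big\{|F_n(\omega)|,|\wt F_n(\omega)|\big\}\leq\tfrac12\big(|h_n(\omega)|+|h_{n-1}(\omega)|\big).
\end{equation}
\end{Proposition}

\begin{proof}
Since $H$ and $E$ are real, $(H-E)\overline g=\delta_o$. Let $\mu$ and $\mu'$ be the flows attached to $u$ by \eqref{wronskian} using $g$ and $\overline g$ respectively. Let $\FF'$ be the martingale of $\mu'$ with respect to $\nu$. For $x\neq o$, substitution gives
\begin{align*}
\overline{g(x)}\,\mu(x)-g(x)\,\mu'(x)&=-2iJ(x)\,u(x),\\
\overline{g(x^-)}\,\mu(x)-g(x^-)\,\mu'(x)&=-2iJ(x)\,u(x^-).
\end{align*}
The first identity also holds for $x=o$, since $\mu(o)=\mu'(o)=u(o)$. Divide the first by $\overline{g(x)}\,\nu(\Omega(x))$ and the second by $\overline{g(x^-)}\,\nu(\Omega(x))$. This yields \eqref{twowaves} with $\FF'$ in place of $\wt\FF$.

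We now have two expressions for $h_{n-1}$, namely
$$F_n-\overline\Theta_{n-1}F'_n=F_{n-1}-\overline\Theta_{n-1}F'_{n-1}.$$
Hence $\Delta_n\FF'=\Theta_{n-1}\Delta_n\FF$. As $F_0'=F_0$, we conclude that $\FF'=\wt\FF$. Finally, \eqref{twowaves} gives
$$\Theta_nh_n-\Theta_{n-1}h_{n-1}=(\Theta_n-\Theta_{n-1})F_n,\qquad h_{n-1}-h_n=(\overline\Theta_n-\overline\Theta_{n-1})\wt F_n.$$
Since $|\Theta_n-\Theta_{n-1}|=2s(\omega_n)$, this proves \eqref{pointwise}.
\end{proof}

\begin{Proposition}\label{lower}
Let $1\leq r\leq\infty$ and $\kappa_r<\infty$. Then
$$\max\big\{\|\FF\|_r,\|\wt\FF\|_r\big\}\leq\kappa_r\sup_m\|h_m\|_r.$$
For $r<\infty$, the supremum may be replaced by $\liminf_{M\to\infty}\big(\frac1M\sum_{m=0}^M\|h_m\|_r^r\big)^{1/r}$.
\end{Proposition}

\begin{proof}
We treat $\FF$; the proof for $\wt\FF$ is the same. Put $k_m=\frac12(|h_m|+|h_{m-1}|)$ and $s_m(\omega)=s(\omega_m)$. Fix $n$ and a vertex $x$ with $|x|=n$. On $\Omega(x)$ the function $F_n$ is constant and equals $\langle F_m\rangle_x$ for every $m>n$. By \eqref{pointwise},
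\begin{equation}\label{average}
|\langle F_n\rangle_x|\leq\frac1{M-n}\sum_{m=n+1}^M\big\langle s_m^{-1}k_m\big\rangle_x\qquad(M>n).
\end{equation}
If $r=\infty$, we bound $k_m$ by $\sup_j\|h_j\|_\infty$ and let $M\to\infty$, which proves the claim.

Let $r<\infty$ and $\varepsilon>0$. Apply H\"older's inequality in \eqref{average}, jointly in $m$ and $\omega$. For all large $M$, and for all of the finitely many $x$ with $|x|=n$, we get
$$|\langle F_n\rangle_x|^r\leq\frac{(\kappa_r+\varepsilon)^r}{M-n}\sum_{m=n+1}^M\langle k_m^r\rangle_x.$$
Multiply by $\nu(\Omega(x))$, sum over $x$, and use $k_m^r\leq\frac12(|h_m|^r+|h_{m-1}|^r)$. The result is
$$\|F_n\|_r^r\leq\frac{(\kappa_r+\varepsilon)^r}{M-n}\sum_{m=0}^M\|h_m\|_r^r.$$
Take the lower limit in $M$, then let $\varepsilon\to0$, and finally take the supremum over $n$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} By \eqref{twowaves}, for $1\leq r\leq\infty$,
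\begin{equation}\label{upper}
\|\PP\FF\|_{\HH^r_g}\leq|\cc|\big(\|\FF\|_r+\|\wt\FF\|_r\big).
\end{equation}
If $1<r<\infty$, Lemma \ref{burk}(a) gives $\|\wt\FF\|_r\leq(r^*-1)\|\FF\|_r$, and (i) follows. By Lemma \ref{repr}, every solution of $Hu=Eu$ is $\PP\FF$ for a unique martingale $\FF$. Hence (ii) follows from (i) and Proposition \ref{lower}, while (iii) follows from \eqref{upper} and Proposition \ref{lower}. \qed

\medskip
For $r=2$ we obtain a theorem of Strichartz type for periodic operators. For the existence of intervals of energies satisfying \eqref{ac}, see \cite{KLW} and \cite[Section 4]{AS4}.

\begin{Corollary}\label{periodic}
Let $H$ be the lift of a Jacobi operator on a finite graph to its universal covering tree, and suppose that \eqref{ac} holds at $E$. Then $\kappa_1<\infty$, so all parts of Theorem \ref{main} apply. Moreover, a solution of $Hu=Eu$ is the Poisson transform of a function in $L^2(\nu)$ if and only if
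$$\liminf_{M\to\infty}\frac1M\sum_{|x|\leq M}|u(x)|^2<\infty.$$
\end{Corollary}

\begin{proof}
The operators $H_x$ fall into finitely many isomorphism classes, so $\Gamma$ takes finitely many values. By \eqref{Js}, $\kappa_1<\infty$ and $\nu(\Omega(x))$ is comparable to $|g(x)|^2$. Therefore $\|h_n\|_2^2$ is comparable to $\sum_{|x|=n}|u(x)|^2$. Now apply Theorem \ref{main}(i) and Proposition \ref{lower}.
\end{proof}

\begin{Remark}\label{needed}
Part (ii) of Theorem \ref{main} is false without a hypothesis on $s$. On a homogeneous tree with uniform measure $\nu$, put
$$\psi(x)=\exp\Big(i\sum_{j=1}^{|x|}q^{-j}\Big),\qquad a(x)=\frac{\nu(\Omega(x))}{\sin q^{-|x|}}.$$
For $x\neq o$ the number $b(x)=\sum_{y\sim x}a(x,y)\psi(y)/\psi(x)$ is real; set $b(o)=0$. Then a multiple of $\psi$ is a radiating Green function at $E=0$, and its measure is $\nu$. By \eqref{twowaves} and \eqref{conj},
$$h_n=(1-\overline\Theta_n)F_0+\sum_{l=1}^n(1-\overline\Theta_n\Theta_{l-1})\Delta_l\FF,\qquad|1-\overline\Theta_n\Theta_{l-1}|\leq4q^{-l}.$$
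So $\PP\FF\in\HH^\infty_g$ for every martingale with uniformly bounded differences, although such a martingale need not be bounded even in $L^1$.
\end{Remark}

\section{Characterization of \texorpdfstring{$\HH^r_g$}{Hardy-type}-eigenfunctions of the Anderson model}\label{random}

We keep the hypotheses of Theorem \ref{anderson}. The idea is to follow the environment along a $\nu$-typical ray, as Lyons, Pemantle and Peres \cite{LPP} do for harmonic measure on Galton--Watson trees.

An \emph{environment} $\eta$ is a potential on the rooted tree in which every vertex has $q$ children. It consists of a value $b(\eta)$ at the root and of $q$ environments $\eta_1,\dots,\eta_q$. Under the product law $\mathbb P$ these are independent, and each $\eta_j$ has law $\mathbb P$. For $x\neq o$, let $\eta^x$ be the environment formed by $x$ and its descendants, so that $\Gamma(x)=\Gamma(\eta^x)$. Put
$$Y=\Im\Gamma,\qquad Z(\eta)=\sum_{j=1}^qY(\eta_j).$$
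By \eqref{riccati} and \eqref{Js},
\begin{equation}\label{YZ}
\Gamma(\eta)^{-1}=b(\eta)-E-\sum_{j=1}^q\Gamma(\eta_j),\qquad Y=|\Gamma|^2Z,\qquad s=\sqrt{YZ}.
\end{equation}

Inverse moments of $Y$ were obtained by Aizenman and Warzel \cite[Theorem 2.4]{AW} under regularity assumptions on the potential; see also \cite{AS2}. At a fixed energy, a short recursion of the same kind needs only boundedness.

\begin{Lemma}\label{moments}
$\mathbb E[s^{-p}]<\infty$ for every $p>0$.
\end{Lemma}

\begin{proof}
Let $A=\|b\|_\infty+|E|+q$, and choose $j$ maximizing $|\Gamma(\eta_j)|$. If $|\Gamma(\eta_j)|\leq1$, then \eqref{YZ} gives $|\Gamma(\eta)|\geq A^{-1}$, so $Y(\eta)\geq A^{-2}Z(\eta)$. Otherwise $|\Gamma(\eta)|\geq(A|\Gamma(\eta_j)|)^{-1}$, so
$$Y(\eta)\geq A^{-2}\,Y(\eta_j)/|\Gamma(\eta_j)|^2=A^{-2}Z(\eta_j).$$
Put $\pi(t)=\mathbb P(Y\leq t)$. By independence, $\mathbb P(Z\leq t)\leq\pi(t)^q\leq\pi(t)^2$. The two cases together therefore give
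$$\pi(t)\leq(q+1)\,\pi(A^2t)^2.$$
Since $Y>0$ almost surely, there is $t_0>0$ with $(q+1)\pi(t_0)\leq1/2$. By induction, $(q+1)\pi(A^{-2k}t_0)\leq2^{-2^k}$ for all $k\geq0$. Hence $Y^{-1}$ has moments of all orders. So does $s^{-1}$, because $s^{-2}\leq Y(\eta)^{-1}Y(\eta_1)^{-1}$.
\end{proof}

By \eqref{Js}, a $\nu$-distributed ray passes from $x\neq o$ to its child $y$ with probability $Y(\eta^y)/Z(\eta^x)$. The associated Markov operator is
$$Qf(\eta)=\frac1{Z(\eta)}\sum_{j=1}^qY(\eta_j)f(\eta_j).$$
The weight $t$ in the next proof comes from the work of Anantharaman and Sabri on quantum ergodicity \cite{AS3}.

\begin{Lemma}\label{ergodic}
There is a $Q$-invariant probability measure $\mathbb Q$ which is equivalent to $\mathbb P$ and has bounded density. If $\chi$ is a measurable function with $|\chi|=1$, and $f\in L^1(\mathbb Q)$ satisfies $f=Q(\chi f)$, then $f$ is almost surely constant and $\chi f=f$.
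\end{Lemma}

\begin{proof}
Let $\eta_0$ be an independent copy of $\eta$. Consider the symmetric function
$$t(\eta,\eta_0)=\frac{Y(\eta)Y(\eta_0)}{|1-\Gamma(\eta)\Gamma(\eta_0)|^2},$$
and let $\rho(\eta)$ be its expectation in $\eta_0$. Write $Y_j=Y(\eta_j)$ and $D=b(\eta)-E-\sum_{j=0}^q\Gamma(\eta_j)$. By \eqref{YZ}, $1-\Gamma(\eta)\Gamma(\eta_0)=D\,\Gamma(\eta)$, and so $t=|D|^{-2}Y_0Z(\eta)$. Since $|D|\geq Y_0+Z(\eta)$, we have $0<\rho\leq1/4$. For $f\geq0$,
\begin{align*}
\mathbb E[\rho\,Qf]&=\mathbb E[t(\eta,\eta_0)\,Qf(\eta)]=\sum_{j=1}^q\mathbb E\big[|D|^{-2}Y_0Y_j\,f(\eta_j)\big],\\
\mathbb E[\rho f]&=\mathbb E[t(\eta,\eta_0)\,f(\eta_0)]=\sum_{j=1}^q\mathbb E\big[|D|^{-2}Y_0Y_j\,f(\eta_0)\big].
\end{align*}
Exchanging $\eta_0$ and $\eta_j$ leaves $D$ unchanged, so the two sums agree. Thus $d\mathbb Q=\rho\,d\mathbb P/\mathbb E[\rho]$ is invariant.

Now let $f=Q(\chi f)$. The function $\Phi(w)=\sqrt{1+|w|^2}$ is strictly convex on $\mathbb C$, and Jensen's inequality gives $\Phi(f)\leq Q(\Phi(\chi f))=Q(\Phi(f))$. The two sides have the same finite $\mathbb Q$-integral, so equality holds almost surely. All transition probabilities are positive, whence
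$$f(\eta)=(\chi f)(\eta_1)=\dots=(\chi f)(\eta_q)\quad\text{almost surely}.$$
The variables $(\chi f)(\eta_1)$ and $(\chi f)(\eta_2)$ are independent and almost surely equal, so they are constant. Hence $f$ and $\chi f$ are equal to the same constant.
\end{proof}

\noindent\textit{Proof of Theorem \ref{anderson}.} We use the Dunford--Schwartz ergodic theorem \cite[Chapter VIII]{DS}. It says that if $U$ is a linear contraction of both $L^1$ and $L^\infty$ of a probability space and $f\in L^1$, then the Ces\`aro means of $U^mf$ converge almost everywhere and in $L^1$ to a function fixed by $U$.

Let $p$ be a positive integer. By Lemma \ref{moments}, $s^{-p}\in L^1(\mathbb Q)$. For $x\neq o$ and $m\geq|x|$,
$$\big\langle s(\omega_m)^{-p}\big\rangle_x=\big(Q^{m-|x|}s^{-p}\big)(\eta^x).$$
By the ergodic theorem and Lemma \ref{ergodic} with $\chi=1$, the Ces\`aro means in $m$ converge almost surely to the constant $\int s^{-p}\,d\mathbb Q$. The same holds for $x=o$, by averaging over the neighbours of $o$. There are only countably many pairs $(x,p)$, and $\kappa_r$ is monotone in $r$. Hence, almost surely, $\kappa_r<\infty$ for all $r>1$. Theorem \ref{main} now gives every assertion except the lower bound with constant $1$.

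For that bound, take $\chi=\overline\Gamma/\Gamma$ and $Uf=Q(\chi f)$. Since $\Theta_m=\Theta_{m-1}\,\chi(\eta^{\omega_m})$, for $x\neq o$ and $m\geq|x|$ we have
$$\langle\Theta_m\rangle_x=\frac{\overline{g(x)}}{g(x)}\,\big(U^{m-|x|}1\big)(\eta^x).$$
The Ces\`aro means of $U^m1$ converge almost surely to a function $f$ with $f=Q(\chi f)$. As $\Im\Gamma>0$, we have $\chi\neq1$ almost surely, and Lemma \ref{ergodic} forces $f=0$. Finite linear combinations of indicators of sectors are dense in $L^1(\nu)$. Therefore, almost surely,
\begin{equation}\label{weakstar}
\frac1M\sum_{m=1}^M\overline\Theta_m\longrightarrow0\quad\text{weak$^*$ in }L^\infty(\nu).
\end{equation}
Fix a potential for which \eqref{weakstar} holds, and let $F\in L^r(\nu)$ with $1<r<\infty$. Then $F_m\to F$ in $L^r$, and by Lemma \ref{burk}(a) the martingale $\wt F_m$ also converges in $L^r$. By \eqref{twowaves} and \eqref{weakstar}, the Ces\`aro means of $h_m$ converge weakly in $L^r$ to $F$. Hence $\|F\|_r\leq\sup_m\|h_m\|_r$. \qed

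\section{Constants and endpoints on homogeneous trees}\label{homog}

Let $\X$ be homogeneous and $H=\mathcal L$. Number the children of each vertex $x\neq o$ from $1$ to $q$. For $l\geq2$, let $d_l(\omega)$ be the number given to $\omega_l$. Under $\nu$, the variables $\omega_1,d_2,d_3,\dots$ are independent and uniformly distributed. For real $z$, the $\Theta_n$ are constants, by \eqref{homphase}.

\begin{Proposition}\label{norm}
Let $z\in\mathbb R\setminus(\tau/2)\mathbb Z$ and $1<r<\infty$. The norm of $F\mapsto\wt F$ on $L^r(\nu)$ lies between $\beta_N(r^*-1)$ and $r^*-1$. In particular, it equals $r^*-1$ unless $N$ is odd.
\end{Proposition}

\begin{proof}
The upper bound is Lemma \ref{burk}(a). The limit points of the sequence $(\Theta_l)$ form the unit circle or a regular $N$-gon. Two of them are therefore at distance $2\beta_N$, and we can write these as
$$\theta_{\pm1}=\theta\Big(\pm\beta_N+i\sqrt{1-\beta_N^2}\Big),\qquad|\theta|=1.$$
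Let $C<r^*-1$, and take $n$, $\epsilon_k$, $v_k$ from Lemma \ref{burk}(b). Extend $v_k$ by zero to $\{-1,0,1\}^{k-1}$.

Given $L$, choose sets $B_1,\dots,B_n\subset\{2,3,\dots\}$ with $L$ elements each, such that $\max B_k<\min B_{k+1}$ and
$$|\Theta_{l-1}-\theta_{\epsilon_k}|\leq L^{-2}\qquad(l\in B_k).$$
Let $\xi_k$ be a function of $(d_l)_{l\in B_k}$ which takes each of the values $\pm1$ with probability $\lfloor q^L/2\rfloor q^{-L}$ and vanishes otherwise. Put $D_k=v_k(\xi_1,\dots,\xi_{k-1})\xi_k$ and $F=\sum_kD_k$.

By independence, $D_k$ has mean zero and its martingale differences vanish at all levels outside $B_k$. Each difference is bounded by $2\|v_k\|_\infty$. Hence
$$\|\wt D_k-\theta_{\epsilon_k}D_k\|_\infty\leq2\|v_k\|_\infty/L.$$
The $D_k$ are real, so $|\sum_k\theta_{\epsilon_k}D_k|\geq\beta_N|\sum_k\epsilon_kD_k|$ pointwise. As $L\to\infty$, the law of $(\xi_1,\dots,\xi_n)$ tends to that of $n$ independent uniform signs. It follows that $\liminf_{L\to\infty}\|\wt F\|_r/\|F\|_r\geq\beta_NC$.
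\end{proof}

\noindent\textit{Proof of Theorem \ref{constants}.} Put $w=q^{-2iz}$, so that $|w|\leq1$ and $w\neq1$. By Lemma \ref{repr}, every solution of $\mathcal Lu=\gamma(z)u$ is $\PP_z\FF$ for a unique martingale $\FF$. Formula \eqref{poisson} becomes the identity
$$u(\omega_n)=q^{-(1/2+iz)n}\Big(F_0+\frac{q-w}{q+1}\sum_{j=1}^nw^{-j}F_j\Big),$$
which is used for real $z$ in \cite{R}. Let $h_n=\cc(z)^{-1}q^{(1/2-iz)n}u(\omega_n)$. For real $z$ this agrees with the notation of Section \ref{general}, and in all cases $\|u\|_{z,r}=|\cc(z)|\sup_n\|h_n\|_r$. Expanding each $F_j$ into differences gives
$$h_n=F_n-R_n,\qquad R_n=-w^n\,\frac{1-qw}{q-w}\,F_0+\sum_{l=1}^nw^{n-l+1}\Delta_l\FF.$$
Since $|q-w|^2-|1-qw|^2=(q^2-1)(1-|w|^2)\geq0$, every coefficient in $R_n$ has modulus at most $1$. Lemma \ref{burk}(a), applied for each fixed $n$, gives $\|h_n\|_r\leq r^*\|F_n\|_r$. This is the upper estimate.

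For $m\geq n$ we have $\mathcal E_nh_m=F_n-w^{m-n}R_n$. The Ces\`aro means of the powers of $w$ tend to $0$, so those of $\mathcal E_nh_m$ tend to $F_n$. Thus $\|F_n\|_r\leq\sup_m\|h_m\|_r$ for every $n$. This proves the lower estimate and the characterization.

If $z$ is real, \eqref{twowaves} gives $\mathcal E_n(\Theta_mh_m)=\Theta_mF_n-\wt F_n$ for $m\geq n$. The same averaging shows that
\begin{equation}\label{conjlower}
|\cc(z)|\,\|\wt\FF\|_r\leq\|\PP_z\FF\|_{z,r}\qquad(1\leq r\leq\infty).
\end{equation}
The last assertion now follows from Proposition \ref{norm}. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{endpoint}.} (i) Suppose that $\|\PP_zF\|_{z,1}<\infty$ for all $F\in L^1(\nu)$. By \eqref{conjlower} and the uniform boundedness principle, the operators $F\mapsto\wt F_n$ are uniformly bounded on $L^1$. They are contractions on $L^2$. By the Riesz--Thorin theorem their norms on $L^r$ are bounded uniformly in $n$ and in $1<r<2$. This contradicts Proposition \ref{norm} as $r\to1$. The case $r=\infty$ is identical, with $2<r<\infty$.

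(ii) By \eqref{homphase} and Theorem \ref{main}(iii), $u=\PP_z\FF$, where $\FF$ and $\wt\FF$ come from complex measures $\mu$ and $\wt\mu$. Put $m_n=|\mu|(\Omega(\omega_n))$. By the martingale differentiation theorem, for $|\mu|$-almost every $\omega$ the quotient $\mu(\Omega(\omega_n))/m_n$ has a limit of modulus $1$, and $\wt\mu(\Omega(\omega_n))/m_n$ has a finite limit. Fix such an $\omega$. Then $F_n(\omega)\neq0$ for large $n$, and $\rho_n=\wt F_n(\omega)/F_n(\omega)$ converges to some $\rho\in\mathbb C$. The relation $\Delta_n\wt\FF=\Theta_{n-1}\Delta_n\FF$ can be rewritten as
$$(\Theta_{n-1}-\rho_n)\,F_n(\omega)=(\Theta_{n-1}-\rho_{n-1})\,F_{n-1}(\omega).$$
Let $\varepsilon>0$ and $S_\varepsilon=\{n:|\Theta_{n-1}-\rho|<\varepsilon\}$. As $n\to\infty$ outside $S_\varepsilon$, the last identity shows that $F_n(\omega)/F_{n-1}(\omega)\to1$, and hence $m_n/m_{n-1}\to1/q$. For all other $n$ we still have $m_n\leq m_{n-1}$.

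If $N<\infty$ and $\varepsilon$ is small, $S_\varepsilon$ lies in a single residue class modulo $N$. If $N=\infty$, the sequence $(\Theta_n)$ is equidistributed, so the upper density of $S_\varepsilon$ tends to $0$ with $\varepsilon$. In both cases,
\begin{equation}\label{localdim}
\liminf_{n\to\infty}\frac{-\log_q|\mu|(\Omega(\omega_n))}n\geq1-\frac1N\qquad\text{for $|\mu|$-almost every }\omega.
\end{equation}
Let $B$ be a Borel set with $\dim B<t<1-1/N$. Let $B_k$ consist of those $\omega\in B$ with $|\mu|(\Omega(\omega_n))\leq q^{-tn}$ for all $n\geq k$. We can cover $B_k$ by sectors $\Omega(x)$ which meet it and have $|x|\geq k$, in such a way that $\sum q^{-t|x|}$ is arbitrarily small. Hence $|\mu|(B_k)=0$ for all $k$, and \eqref{localdim} gives $|\mu|(B)=0$.

(iii) Choose an infinite set $S\subset\{2,3,\dots\}$ and a number $\theta$ such that $\sum_{l\in S}|\Theta_{l-1}-\theta|<\infty$. This is possible because the circle is compact. For $N<\infty$ take $S=\{N,2N,\dots\}$ and $\theta=\Theta_{N-1}$. Let $\mu$ be the law under which $d_l=1$ for $l\in S$, while $\omega_1$ and the remaining $d_l$ are independent and uniform. Its support is
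$$C=\{\omega:d_l(\omega)=1\text{ for all }l\in S\},$$
and $\nu(C)=0$. The martingale of $\mu$ has $\|F_n\|_1=1$, and $\Delta_l\FF=0$ for $l\notin S$. Therefore
$$\|\wt F_n-\theta F_n\|_1\leq|1-\theta|+2\sum_{l\in S}|\Theta_{l-1}-\theta|\qquad\text{for all }n.$$
By \eqref{upper}, $\|\PP_z\mu\|_{z,1}<\infty$. If $N<\infty$, the set $C$ is covered by $(q+1)q^{n-1-\lfloor n/N\rfloor}$ sectors of diameter $q^{-n}$, so $\dim C\leq1-1/N$. The reverse inequality follows from (ii). \qed

\end{document}
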